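\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Infinite generation of the higher homology of the Magnus and Burau kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Tor}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bwedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Bur}{Bur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\cd}{cd}

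\begin{document}
\maketitle

\begin{abstract}
Church and Farb proved that the Magnus kernel $\Mag_g$ and the Burau kernel $\Bur_n$ have abelianizations of infinite rank when $g\geq2$ and $n\geq6$. We prove that $H_k(\Mag_g,\Z)$ has infinite rank for $1\leq k\leq g-1$, and that $H_k(\Bur_n,\Z)$ has infinite rank for $1\leq k\leq\sum_{j\geq1}\lfloor n/5^j\rfloor$. This includes the remaining case $n=5$. In degree one the conclusion holds for every nontrivial normal subgroup of the mapping class group or braid group that lies in the kernel. We also prove that the Magnus representation of the Torelli group of the closed genus $2$ surface is faithful, and deduce that $\Mag_2$ is free. No computer calculation is needed.
\end{abstract}

\section{Introduction}

\noindent\textbf{The Magnus kernel.}
Let $S$ be a compact oriented surface of genus $g\geq2$ with one boundary component, and let $\Mod_{g,1}$ be its mapping class group. Put $\Gamma=\pi_1(S)$, $H=H_1(S,\Z)$ and $G=[\Gamma,\Gamma]$. The \emph{Magnus kernel} is
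\[\Mag_g=\ker\big(\Mod_{g,1}\to\Aut(\Gamma/[G,G])\big).\]
It is the kernel of the Magnus representation of the Torelli group in $\mathrm{GL}_{2g}(\Z H)$.

Suzuki \cite{Su} showed that $\Mag_g\neq1$, and Church--Farb \cite{CF} showed that $H_1(\Mag_g,\Z)$ has infinite rank. McNeill \cite{Mc} then filtered $\Mag_g$ using the lower central series of $G$, and proved that for $g\geq3$ each successive quotient has an abelian quotient of infinite rank. Our first result extends the theorem of Church--Farb to a range of degrees that grows with $g$.

\begin{theorem}\label{thm:mag}
For $g\geq2$ and $1\leq k\leq g-1$, the group $H_k(\Mag_g,\Z)$ has infinite rank.
\end{theorem}

In degree one, the conclusion holds for all nontrivial normal subgroups of $\Mod_{g,1}$ inside $\Mag_g$, and not only for the terms of McNeill's filtration.

\begin{theorem}\label{thm:magnormal}
Let $g\geq2$, and let $N$ be a nontrivial subgroup of $\Mag_g$ whose normalizer has finite index in $\Mod_{g,1}$. Then $H_1(N,\Z)$ has infinite rank.
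\end{theorem}

Both proofs use the Johnson-type homomorphism $\Psi$ of \cite{CF} or its higher analogues from \cite{Mc}. For Theorem~\ref{thm:mag} we evaluate $\Psi$ on explicit commuting automorphisms. For Theorem~\ref{thm:magnormal} we show that the targets of these homomorphisms contain no nonzero invariant subgroup of finite rank.

In genus $2$ we can say more. Let $\Sigma$ be the closed surface of genus $2$, let $\Tor_2$ be its Torelli group, and let $\widetilde\Sigma$ be its universal abelian cover. If $\K$ is the fraction field of $\Z H$, then $\V=H_1(\widetilde\Sigma,\Z)\otimes_{\Z H}\K$ has dimension $2$. Lifting homeomorphisms to $\widetilde\Sigma$ gives the closed-surface Magnus representation $\Tor_2\to\PGL(\V)$.

\begin{theorem}\label{thm:faithful}
The representation $\Tor_2\to\PGL(\V)$ is faithful.
\end{theorem}

\begin{corollary}\label{cor:free}
The group $\Mag_2$ maps trivially to $\Tor_2$, and it is a free group of infinite rank.
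\end{corollary}

The genus $2$ argument in \cite{CF} had to allow for both a trivial and a nontrivial image in $\Tor_2$; see also Question 2.19 of Detcherry--Martel \cite{DM}. We prove Theorem~\ref{thm:faithful} by mapping the complex of cycles of Bestvina--Bux--Margalit \cite{BBM} to a Bruhat--Tits tree. Buildings have been used before to study the Burau representation, for instance in \cite{WZ}.

\bigskip
\noindent\textbf{The Burau kernel.}
The braid group $B_n$ acts on the free group $F_n$. Let $K<F_n$ be the subgroup of words with exponent sum zero. The kernel of the Burau representation, reduced or unreduced, is
\[\Bur_n=\ker\big(B_n\to\Aut(F_n/[K,K])\big).\]
After work of Moody and of Long--Paton, Bigelow \cite{Big} proved that $\Bur_n\neq1$ for $n\geq5$. Church--Farb showed, using a computer, that $H_1(\Bur_n,\Z)$ has infinite rank for $n\geq6$. Set
\[\lambda(n)=\sum_{j\geq1}\lfloor n/5^j\rfloor=n/4-O(\log n).\]

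\begin{theorem}\label{thm:bur}
For $n\geq5$ and $1\leq k\leq\lambda(n)$, the group $H_k(\Bur_n,\Z)$ has infinite rank.
\end{theorem}

\begin{theorem}\label{thm:burnormal}
Let $N$ be a nontrivial subgroup of $\Bur_n$ whose normalizer has finite index in $B_n$. Then $N$ surjects onto a free group of infinite rank. In particular this holds for $\Bur_n$ itself when $n\geq5$.
\end{theorem}

The bound $n\geq5$ is optimal: $\Bur_n=1$ classically for $n\leq3$, and for $n=4$ by the recent preprint of Bharathram--Birman--Brendle \cite{BBB}, which we do not otherwise use. In place of a Johnson-type homomorphism we use the maps that forget strands. With these, Theorem~\ref{thm:burnormal} is elementary. Theorem~\ref{thm:bur} also needs cabling and one computation by hand, given in the appendix.

Morita \cite[Problem 6.24]{Mor} asked for a description of both kernels. Our ranges of degrees are best possible for $\Mag_2$ and $\Bur_5$, since these groups are free. In general they are best possible up to an asymptotic factor of $2$, since
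\begin{equation}\label{eq:cd}
g-1\leq\cd\Mag_g\leq2g-2,\qquad\lambda(n)\leq\cd\Bur_n\leq\lfloor n/2\rfloor-1.
\end{equation}
The upper bounds follow from \cite{BBM} and \cite{BCM}; see Remarks~\ref{rem:cdmag} and~\ref{rem:cdbur}. We have not determined these cohomological dimensions for $g\geq3$ or $n\geq6$, nor whether the kernels are normally generated by finite sets.

\section{Defining the homomorphisms}

We write $[u,v]=uvu^{-1}v^{-1}$. Fix a standard basis $a_1,b_1,\dots,a_g,b_g$ of $\Gamma$, and put $w_j=[a_j,b_j]$ and $\omega=w_1\cdots w_g$. We identify $\Mod_{g,1}$ with the group of automorphisms of $\Gamma$ fixing $\omega$. An element of $\Gamma$ used as a scalar stands for its image in $\Z H$.

Let $C$ be the free $\Z H$-module with a basis vector $e_z$ for each generator $z$. The Fox derivatives define a map $\partial\colon\Gamma\to C$ with $\partial z=e_z$ and $\partial(uv)=\partial u+u\,\partial v$. Thus
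\begin{equation}\label{eq:comm}
\partial[u,v]=(1-v)\,\partial u+(u-1)\,\partial v.
\end{equation}
By \cite{Fox}, $\partial$ identifies $V=G/[G,G]$ with the kernel of the map $C\to\Z H$ sending $e_z$ to $z-1$. In particular $V$ is a torsion-free $\Z H$-module. A mapping class $f$ acts on $C$ by $f(h\,\partial u)=f(h)\,\partial f(u)$, and $\Mag_g$ consists of those $f$ that act trivially on $H$ and on $C$.

Let $G=G_1>G_2>\cdots$ be the lower central series of the free group $G$. Then $\bigcap G_m=1$, and $L_m=G_m/G_{m+1}$ is the degree $m$ part of the free Lie ring on $V$. So $L_m\subset V^{\otimes m}$, where the tensor product is over $\Z$ and $H$ acts diagonally, and $L_2=\bwedge^2V$.

Suppose that $m\geq2$ and that $f$ acts trivially on $\Gamma/G_m$. Define $\delta_f(u)\in L_m$ to be the class of $f(u)u^{-1}$. Directly from the definition,
\begin{equation}\label{eq:cocycle}
\delta_f(uv)=\delta_f(u)+u\,\delta_f(v),\qquad
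\delta_{\phi f\phi^{-1}}(\phi u)=\phi\,\delta_f(u)\quad(\phi\in\Mod_{g,1}).
\end{equation}
Such an $f$ acts trivially on $V$, hence on $L_m$. It follows that $\Psi_m(f)=\delta_f$ defines a homomorphism to the group of cocycles $Z^1(\Gamma,L_m)$. The map $\Psi=\Psi_2$ is defined on all of $\Mag_g$. This is Johnson's construction \cite{J1} as adapted in \cite{CF,Mc}; the homomorphism of \cite{CF} is $f\mapsto\delta_f|_G$.

For braids, let $PB_n$ be the pure braid group. The quotient of $PB_3$ by its center is the free group $F$ on $x=\sigma_1^2$ and $y=\sigma_2^2$. For any three strands, forgetting the others gives a homomorphism
\begin{equation}\label{eq:theta}
\theta\colon[PB_n,PB_n]\to F'/F'',
\end{equation}
where $F'=[F,F]$ and $F''=[F',F']$. The target is a torsion-free $\Z[x^{\pm1},y^{\pm1}]$-module. We will see in Lemma~\ref{lem:linking} that $\theta$ is defined on $\Bur_n$.

We pass to higher homology by the standard method of abelian cycles.

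\begin{lemma}\label{lem:cycles}
Let $\psi\colon N\to A$ be a homomorphism to an abelian group. Suppose that $f_{i,m}\in N$, for $1\leq i\leq r$ and $m\geq1$, are elements whose images are linearly independent, and that $f_{i,m}$ commutes with $f_{j,m}$ for all $i,j,m$. Then $H_k(N,\Z)$ has infinite rank for $1\leq k\leq r$.
\end{lemma}

\begin{proof}
The elements $f_{1,m},\dots,f_{k,m}$ define a map $\Z^k\to N$. The fundamental class of $\Z^k$ is carried to $\psi(f_{1,m})\wedge\dots\wedge\psi(f_{k,m})$ in $H_k(A,\Q)=\bwedge^k(A\otimes\Q)$. These classes are independent as $m$ varies.
\end{proof}

\section{Computing the image of $\Psi$}

Fix $1\leq i\leq g-1$, and abbreviate
\[\Gamma_i=\langle a_1,b_1,\dots,a_i,b_i\rangle,\quad x=w_1\cdots w_i,\quad a=a_{i+1},\quad b=b_{i+1},\quad z=[a,b],\quad y=xz.\]
Define endomorphisms $\xi$ and $\eta$ of $\Gamma$ that fix $a_j,b_j$ for $j>i+1$ and satisfy, for $u\in\Gamma_i$,
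\[\begin{array}{lll}
\xi(u)=(yb)u(yb)^{-1},\qquad&\xi(a)=xa,&\xi(b)=b,\\[2pt]
\eta(u)=yuy^{-1},&\eta(a)=xax^{-1},\qquad&\eta(b)=xbx^{-1}.
\end{array}\]
Using $yb=xaba^{-1}$, one checks that both fix $y$, and hence $\omega$. It then follows from the formulas that both map $E_i=\langle x,a,b\rangle$ onto itself and $\Gamma$ onto itself. So they are mapping classes, and they act trivially on $H$. Geometrically, they push the first $i$ handles around loops in the next handle.

Let $\mathcal A_i=\langle\xi,\eta\rangle$. Each $f\in\mathcal A_i$ acts on $\Gamma_i$ as conjugation by a unique element $\gamma(f)$, which lies in $E_i$, and
\[\gamma(ff')=f(\gamma(f'))\,\gamma(f).\]
If $i<j$, then $\mathcal A_i$ preserves $\Gamma_j$ and fixes $E_j$ pointwise. Hence $\mathcal A_i$ commutes with $\mathcal A_j$.

Let $r_j\colon\Gamma\to\Gamma$ be the retraction onto $\langle a_j,b_j\rangle$ that kills the other generators. It acts on each $L_m$. For $m\geq1$ put
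\[f_{i,m}=[\eta,\xi^m\eta\xi^{-m}]\in\mathcal A_i.\]
These elements lie in $\Mag_g$ for the same reason as Suzuki's commutators of separating twists \cite{Su2}.

\begin{proposition}\label{prop:push}
We have $f_{i,m}\in\Mag_g$ and $\gamma(f_{i,m})\in G_2$. If $\gamma_{i,m}\in\bwedge^2V$ is the class of $\gamma(f_{i,m})$, then
\[\Psi(f_{i,m})(a_1)=(1-a_1)\gamma_{i,m}\qquad\text{and}\qquad r_{i+1}(\gamma_{i,m})=-\,\partial z\wedge b^{-m}\partial z.\]
\end{proposition}

\begin{proof}
Let $W\subset C$ be the submodule generated by $\partial x$ and $\partial y$. For $c\in G$ we have $\partial(cuc^{-1})=\partial u+(1-u)\partial c$. Therefore $(\eta-1)C\subset W$ and $(\eta-1)W=0$. Since $\xi(\partial x)=b\,\partial x$ and $\xi(\partial y)=\partial y$, we have $\xi W=W$. So $\eta'=\xi^m\eta\xi^{-m}$ has the same two properties as $\eta$. Thus $(\eta-1)(\eta'-1)$ and $(\eta'-1)(\eta-1)$ both vanish on $C$. The two maps commute on $C$, and $f_{i,m}\in\Mag_g$.

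Write $r=r_{i+1}$. We have $r\circ f=r$ for all $f\in\mathcal A_i$, so $\kappa(f)=r(\gamma(f))^{-1}$ is a homomorphism on $\mathcal A_i$. It satisfies $\kappa(\eta)=z^{-1}$ and $\kappa(\xi)=ab^{-1}a^{-1}$. Hence $\kappa(f_{i,m})$ lies in $G_2$ and has class $\partial z\wedge b^{-m}\partial z$.

The map $E_i\to H$ factors through $r$, so $c=\gamma(f_{i,m})$ lies in $G$. Now $f_{i,m}(a_1)a_1^{-1}=[c,a_1]$ lies in $G_2$, which says that $(1-a_1)\partial c=0$. Thus $c\in G_2$, and the class of $[c,a_1]$ in $L_2$ is $(1-a_1)\gamma_{i,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mag}]
We claim that the $\gamma_{i,m}$ are linearly independent over $\Z$. Given a nontrivial relation, let $j$ be the largest first index occurring in it. The retraction $r_{j+1}$ kills $E_i$ for $i<j$. Applying it gives a nontrivial relation among the elements $\partial w_{j+1}\wedge b_{j+1}^{-m}\partial w_{j+1}$ with $m\geq1$. This is impossible, because the vectors $b_{j+1}^{-m}\partial w_{j+1}$ with $m\geq0$ are independent.

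Multiplication by $1-a_1$ is injective on $\bwedge^2V$, since this group embeds in the free $\Z[H\times H]$-module $C\otimes C$. So the $\Psi(f_{i,m})$ are independent, and Lemma~\ref{lem:cycles} applies.
\end{proof}

\begin{remark}
Church--Farb asked whether their homomorphism $f\mapsto\delta_f|_G$ vanishes on $\Mag_2$. It does not. For $f=f_{1,1}$ we have
\[\delta_f([a_1,a_2])=(1-a_1)\big((1-a_2)\gamma_{1,1}-\delta_f(a_2)\big).\]
This is nonzero, since $r_2$ kills $\delta_f(a_2)$ but not $(1-a_2)\gamma_{1,1}$.
\end{remark}

We turn to Theorem~\ref{thm:magnormal}. Put $V_\Q=V\otimes\Q$ and $R=\Q[a_1^{\pm1}]$.

\begin{lemma}\label{lem:bounded}
Let $U\subset V_\Q$ be a finite-dimensional subspace. Suppose that every Dehn twist fixing $a_1\in\Gamma$ has a nonzero power preserving $U$. Then $U\subset R\,\partial\omega$.
\end{lemma}

\begin{proof}
Write $v\in U$ as $\sum_j(p_je_{a_j}+q_je_{b_j})$. Consider the Dehn twists $\alpha_j\colon b_j\mapsto b_ja_j$ and $\beta_j\colon a_j\mapsto a_jb_j$, which fix the other generators. All of them except $\beta_1$ fix $a_1$.

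The power $\alpha_j^n$ acts on every coordinate other than $p_j$ by the substitution $b_j\mapsto b_ja_j^n$. Only finitely many monomials occur in the coordinates of vectors of $U$, so none of these coordinates involves $b_j$. Likewise, for $j\geq2$, no coordinate other than $q_j$ involves $a_j$. Hence $U$ is contained in
\[M=\{v\in V_\Q:\ p_j\in R[b_j^{\pm1}]\text{ and }q_j\in R[a_j^{\pm1}]\text{ for all }j\}.\]

For $v\in M$ put $\rho_j=p_j(a_j-1)+q_j(b_j-1)$, so that $\sum\rho_j=0$. Setting $a_i=b_i=1$ for all $i\geq2$ gives $\rho_1=0$. Doing this for all $i\geq2$ except $j$ then gives $\rho_j=0$. It follows that $q_j=s_j(a_j-1)$ and $p_j=s_j(1-b_j)$ for some $s_j\in R$. By \eqref{eq:comm}, $M=\bigoplus_jR\,\partial w_j$.

Suppose that $v=\sum s_j\,\partial w_j\in U$ and that the $s_j$ are not all equal. Write
\[v-s_1\,\partial\omega=(a_1-1)^ev',\qquad v'=\sum s_i'\,\partial w_i,\]
where $s_1'=0$ and $s_j'(1)\neq0$ for some $j$. There is a simple closed curve that is disjoint from the loop $a_1$ and has homology class $a_1\pm a_j$, written additively. Let $\tau$ be a nonzero power of the twist about this curve that preserves $U$. As $\tau$ fixes $a_1$ and $\omega$, we have $(a_1-1)^e\tau v'\in M$. The definition of $M$ then shows that $\tau v'\in M$.

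The natural map $V_\Q\to\bwedge^2(H\otimes\Q)$, taking $h\,\partial[u,u']$ to $u\wedge u'$, is equivariant. It sends $M$ into the span of the $a_i\wedge b_i$. But it sends $\tau v'-v'$ to a nonzero multiple of $a_1\wedge a_j$. This contradiction shows that $v=s_1\,\partial\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnormal}]
Since $N\neq1$, there is a largest $m\geq2$ for which $N$ acts trivially on $\Gamma/G_m$. Then $\Psi_m(N)\neq0$. We suppose that $\Psi_m(N)$ has finite rank and derive a contradiction.

For $u\in\Gamma$, let $U(u)$ be the smallest subspace of $V_\Q$ such that $\delta_f(u)\in U(u)^{\otimes m}$ for all $f\in N$. It is finite-dimensional. By \eqref{eq:cocycle}, it is preserved by every mapping class that fixes $u$ and normalizes $N$. If $u=\phi(a_1)$ with $\phi\in\Mod_{g,1}$, then Lemma~\ref{lem:bounded} applied to $\phi^{-1}U(u)$ gives
\begin{equation}\label{eq:line}
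U(u)\subset\Q[u^{\pm1}]\,\partial\omega.
\end{equation}
The same holds for $u^{-1}$, since $\delta_f(u^{-1})=-u^{-1}\delta_f(u)$.

Fix $j$, and put $a=a_j$ and $b=b_j$. By change of coordinates, each of $a$, $b$ and $ab=\beta_j(a)$ is in the orbit of $a_1$ or of $a_1^{-1}$. So \eqref{eq:line} applies to all three. For $f\in N$, expand the identity
\[\delta_f(ab)=\delta_f(a)+a\,\delta_f(b)\]
in the linearly independent tensors $h_1\partial\omega\otimes\dots\otimes h_m\partial\omega$, with $h_i\in H$. In the three terms, all the $h_i$ lie in $\langle ab\rangle$, in $\langle a\rangle$ and in $a\langle b\rangle$ respectively. Any two of these subsets of $H$ meet in a single point, and a tensor that occurs in one term must occur in another. So each term is a linear combination of tensors $(h\,\partial\omega)^{\otimes m}$.

These tensors remain independent in $\mathrm{Sym}^mV_\Q$, whereas $L_m$ maps to zero there because $m\geq2$. Thus $\delta_f(a_j)=\delta_f(b_j)=0$ for all $j$ and all $f\in N$. This contradicts $\Psi_m(N)\neq0$.
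\end{proof}

\section{The Magnus kernel in genus two}

In this section curves are simple closed curves on $\Sigma$, taken up to isotopy. A \emph{cut set} is a set $\mu$ of disjoint curves whose complement $\Sigma_\mu$ is connected; it has at most two elements. The image of $H_1(\Sigma_\mu)$ in $H$ is the subgroup $H_\mu$ orthogonal to $\mu$ under the intersection form. Let $\K_\mu\subset\K$ be the fraction field of $\Z H_\mu$. Choose a component $\widetilde\Sigma_\mu$ of the preimage of $\Sigma_\mu$, and let $\V_\mu\subset\V$ be the $\K_\mu$-span of the image of its first homology. Another choice multiplies $\V_\mu$ by an element of $H$.

A \emph{theta system} is a set $\nu$ of three distinct, disjoint, nonseparating curves. It cuts $\Sigma$ into two pairs of pants $P,P'$, each bounded by all three curves. A component $\widetilde P$ of the preimage of $P$ is the universal abelian cover of $P$. Its first homology is a free module of rank one, generated by the commutator of a basis of $\pi_1(P)$. Let $e_P\in\V$ be the image of this generator. We call $\ell(P)=\K e_P$ the \emph{line} of $P$.

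The homology of the preimage of a nonseparating curve is a torsion module. So the Mayer--Vietoris sequence gives $\V=\ell(P)\oplus\ell(P')$. In the same way, suppose that $\mu\subset\nu$ is a cut set and that $\widetilde P,\widetilde P'\subset\widetilde\Sigma_\mu$. Then $e_P,e_{P'}$ is a $\K_\mu$-basis of $\V_\mu\cong H_1(\widetilde\Sigma_\mu)\otimes\K_\mu$. In particular $\V=\V_\mu\otimes_{\K_\mu}\K$. When $\mu\neq\emptyset$, we may therefore compare lines of pants in $\Sigma_\mu$ using Fox derivatives in the free group $\pi_1(\Sigma_\mu)$, with coefficients in $\Z H_\mu$.

Call a nonempty cut set $\mu$ \emph{good} if distinct pairs of pants, from theta systems containing $\mu$, have distinct lines. The two pants of a single system always do, so only different systems need to be compared.

\begin{lemma}\label{lem:chain}
Let $\varphi\colon H\to\Z$ be a surjection, and let $\cX$ be a family of good cut sets such that:
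\begin{enumerate}
\item[(a)] $\varphi(H_\mu)=0$ for all $\mu\in\cX$;
\item[(b)] $\varphi(H_{\mu\cap\mu'})\neq0$ whenever $\mu,\mu'\in\cX$ are distinct and lie in a common theta system.
\end{enumerate}
Suppose that two distinct theta systems $\nu,\nu'$ are joined by a chain
\[\nu=\nu_0\supset\mu_1\subset\nu_1\supset\dots\supset\mu_r\subset\nu_r=\nu'\]
of theta systems $\nu_i$ and cut sets $\mu_i\in\cX$. Then no line of $\nu$ is a line of $\nu'$.
\end{lemma}

\begin{proof}
Give $\K$ the discrete valuation that sends $\sum c_hh$ to $\min\{\varphi(h):c_h\neq0\}$. Let $\cO$ be its valuation ring and $\mathfrak m$ its maximal ideal. We use the tree of homothety classes of $\cO$-lattices in $\V$ \cite[II.1]{Se}. Each line $\ell\subset\V$ determines an end of this tree. The ray from a vertex $\Lambda$ to that end starts along the edge given by the image of $\ell\cap\Lambda$ in $\Lambda/\mathfrak m\Lambda$. The two lines of $\nu_i$ determine the ends of a geodesic $A_i$.

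By (a), $\K_\mu\subset\cO$ for $\mu\in\cX$. So $\Lambda_\mu=\cO\V_\mu$ is a lattice, and its class depends only on $\mu$. This vertex lies on $A_i$ whenever $\mu\subset\nu_i$.

Take a shortest chain, so that $\nu_{i-1}\neq\nu_i$ and $\mu_i\neq\mu_{i+1}$. As $\mu_i$ is good, the four lines of $\nu_{i-1}$ and $\nu_i$ are distinct. They are defined over the subfield $\K_{\mu_i}$ of $\cO$, so they remain distinct modulo $\mathfrak m$. Thus $A_{i-1}$ and $A_i$ leave $\Lambda_{\mu_i}$ along four different edges.

Next let $\mu=\mu_i$ and $\mu'=\mu_{i+1}$, and let $P,P'$ be the pants of $\nu_i$. Pick $d\in\nu_i\setminus\mu$ and $d'\in\nu_i\setminus\mu'$. Choose lifts $\widetilde P$ and $\widetilde P'$ that are adjacent along a lift of $d$. Let $h\in H$ be the class of a loop that passes from $P$ to $P'$ through $d'$ and returns through $d$. Then $h\widetilde P'$ is adjacent to $\widetilde P$ along a lift of $d'$. Up to homothety,
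\[\Lambda_\mu=\cO e_P+\cO e_{P'},\qquad\Lambda_{\mu'}=\cO e_P+\cO he_{P'}.\]
The group $H_{\mu\cap\mu'}$ is generated by $H_\mu$, $H_{\mu'}$ and $h$. So $\varphi(h)\neq0$ by (a) and (b), and these two vertices are different.

Now start at either end of $A_0$ and follow $A_0$ to $\Lambda_{\mu_1}$. Follow $A_1$ to $\Lambda_{\mu_2}$, continue in this way, and finally follow $A_r$ to either of its ends. This path never backtracks, so its two ends are different.
\end{proof}

\begin{lemma}\label{lem:two}
Every cut set $\mu=\{b,c\}$ with two elements is good.
\end{lemma}

\begin{proof}
Here $\Sigma_\mu$ is a four-holed sphere, and $H_\mu$ has basis $b,c$. The specialization $b=c=-1$ sends all four boundary loops to $-1$. The corresponding double cover is a torus $T$ with four holes. The homology of $\Sigma_\mu$ with these rational local coefficients is the $(-1)$-eigenspace for the deck involution, which is $H_1(T,\Q)$.

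Let $P$ be a pair of pants of $\mu\cup\{d\}$. Then $\pi_1(P)=\langle u,v\rangle$, where $u,v$ go around boundary components of $\Sigma_\mu$ and $uv$ represents $d$. By \eqref{eq:comm}, the vector $e_P=\partial[u,v]$ specializes to $2(\partial u-\partial v)=2\,\partial(uv)$. This is a nonzero multiple of the class in $H_1(T,\Q)$ of a lift of $d$. Distinct curves on a four-holed sphere lift to distinct slopes on $T$. So the vectors coming from different curves $d$ are independent after specialization, and hence before it.
\end{proof}

\begin{lemma}\label{lem:one}
Every cut set $\{a\}$ with one element is good.
\end{lemma}

\begin{proof}
The surface $\Sigma_{\{a\}}$ is a torus with two holes; cap them off to get a torus $T$. Let $\nu\neq\nu'$ be theta systems containing $a$, and choose $b\in\nu\setminus\{a\}$ and $b'\in\nu'\setminus\{a\}$. Both curves are nonseparating in $T$.

Suppose first that $b$ and $b'$ are isotopic in $T$. Let $\varphi$ be algebraic intersection with $b$. Let $\cX$ consist of the sets $\{a,c\}$, where $c\subset\Sigma_{\{a\}}$ is isotopic to $b$ in $T$. These are good by Lemma~\ref{lem:two}. Condition (a) holds because $b$ is in the span of $a$ and $c$, and (b) holds because $b$ is not in the span of $a$. Shrink the two caps to points. A generic isotopy from $b$ to $b'$ crosses these points finitely often, one at a time. The curves just before and just after a crossing bound an annulus containing one of the points, so together with $a$ they form a theta system. This gives a chain from $\nu$ to $\nu'$, and Lemma~\ref{lem:chain} applies.

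Otherwise $b$ and $b'$ are linearly independent in $H_1(T)$. Write $\pi_1(\Sigma_{\{a\}})=\langle a,p,q\rangle$, with boundary loops $a$ and $a[p,q]$. Let $P$ and $P'$ be pants of $\nu$ and $\nu'$ respectively. Up to conjugacy, $\pi_1(P)$ is generated by one of the two boundary loops and a loop $w$ representing $b$. Similarly $\pi_1(P')$ is generated by a boundary loop and a loop $w'$ representing $b'$.

If the two boundary loops agree, choose the basis so that both equal $a$. By \eqref{eq:comm}, the determinant of the $e_p$- and $e_q$-coordinates of $\partial[a,w]$ and $\partial[a,w']$ is $(a-1)^2$ times that of $\partial w$ and $\partial w'$. At $a=p=q=1$ the latter is the determinant of the classes of $b,b'$ in $H_1(T)$, which is nonzero.

If the boundary loops differ, say that $P$ contains $a$. At $a=1$ the two vectors become
\[(1-w)\,e_a\qquad\text{and}\qquad(1-w')\big(e_a+\partial[p,q]\big),\]
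which are independent. In both cases $\ell(P)\neq\ell(P')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Let $f\in\Tor_2$ act trivially on the lines of $\V$. Take a nonseparating curve $a$ and a theta system $\nu$ containing it. Let $\varphi$ be algebraic intersection with $a$. Let $\cX$ consist of the cut sets $\mu$ for which the class $[a]$ is a linear combination of the curves of $\mu$ with all coefficients nonzero.

The members of $\cX$ are good by Lemmas~\ref{lem:two} and~\ref{lem:one}. For any cut set $\mu$, we have $\varphi(H_\mu)=0$ exactly when $[a]$ is in the span of $\mu$. This gives (a). It also gives (b), since the curves of a cut set are independent and all coefficients are nonzero.

The elements of $\cX$ are the vertices of the complex of cycles for $[a]$. This complex is contractible by \cite[Theorem E]{BBM}. We need only its connectivity: any two members of $\cX$ are joined by a sequence of members in which consecutive ones are distinct and have no crossing curves. The union of two consecutive members is a set of disjoint nonseparating curves with dependent homology classes. In genus $2$, such a set is a theta system.

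Both $\{a\}$ and $\{f(a)\}$ belong to $\cX$, so a chain joins $\nu$ to $f(\nu)$. These two systems have the same lines, and Lemma~\ref{lem:chain} forces $f(\nu)=\nu$. The three curves of $\nu$ have different homology classes up to sign, so $f(a)=a$. Thus $f$ commutes with all nonseparating twists and is central in the mapping class group of $\Sigma$. The center is generated by the hyperelliptic involution \cite{FM}, which acts on $H$ by $-1$. Hence $f=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let $\pi=\pi_1(\Sigma)$ and $\pi'=[\pi,\pi]$. Capping the boundary maps $\Mod_{2,1}$ to the mapping class group of $\Sigma$ with a marked point. The kernel is generated by the boundary twist \cite{FM}. The $k$th power of that twist changes $e_{a_1}$ by $\pm k(1-a_1)\partial\omega$, so capping is injective on $\Mag_2$.

An element $f\in\Mag_2$ acts trivially on $\pi'/[\pi',\pi']=H_1(\widetilde\Sigma)$. By Theorem~\ref{thm:faithful}, its image in $\Tor_2$ is trivial. By the Birman exact sequence, $f$ acts on $\pi$ as conjugation by some $u\in\pi$. This conjugation acts on $\V$ as the scalar $u\in H$, so $u\in\pi'$. Hence $\Mag_2$ embeds in the free group $\pi'$. Its rank is infinite by Theorem~\ref{thm:mag}.
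\end{proof}

\begin{remark}\label{rem:cdmag}
In any genus, the same argument shows that the kernel of the map from $\Mag_g$ to the closed mapping class group is free. The image acts trivially on the $2$-step nilpotent quotient of the surface group, so it lies in the group generated by separating twists \cite{J2}. That group has cohomological dimension $2g-3$ by \cite[Theorem B]{BBM}. This gives the first upper bound in \eqref{eq:cd}.
\end{remark}

\section{Computing the image of $\theta$}

\begin{lemma}\label{lem:linking}
We have $\Bur_n<[PB_n,PB_n]$.
\end{lemma}

\begin{proof}
At $t=1$ the unreduced Burau representation is the permutation representation, so $\Bur_n<PB_n$. On $PB_n$, the derivative at $t=1$ is a homomorphism to the additive group of matrices. The Burau matrix of $\sigma_1$ has the block $\left(\begin{smallmatrix}1-t&t\\1&0\end{smallmatrix}\right)$, so the derivative for $\sigma_1^2$ is $E_{11}+E_{22}-E_{12}-E_{21}$. By conjugation, the standard generator $A_{ij}$ of $PB_n$ is sent to $E_{ii}+E_{jj}-E_{ij}-E_{ji}$. These matrices are linearly independent, so the kernel of the derivative is $[PB_n,PB_n]$.
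\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:burnormal}]
Let $N_m$ be the image of $N$ in $PB_m$ under forgetting the last $n-m$ strands. Take the least $m$ with $N_m\neq1$. Then $N_m$ lies in the kernel $E$ of $PB_m\to PB_{m-1}$, which is a finitely generated free group. Since $H_1(E)$ injects into $H_1(PB_m)$, Lemma~\ref{lem:linking} gives $N_m<[E,E]$.

The normalizer of $N_m$ in $E$ has finite index, and $N_m$ has infinite index in this normalizer. By Schreier's theorem, a nontrivial normal subgroup of infinite index in a free group is free of infinite rank. So $N_m$ is the required quotient.
\end{proof}

\begin{proposition}\label{prop:theta}
Let $\theta$ be the map \eqref{eq:theta} for the first three strands. Then $\theta(\Bur_5)$ has infinite rank.
\end{proposition}

\begin{proof}
The group $\Bur_5$ is normal in $PB_5$, and $PB_5$ surjects onto $F$. So $\theta(\Bur_5)$ is a submodule of the torsion-free $\Z[x^{\pm1},y^{\pm1}]$-module $F'/F''$. The appendix shows that it is nonzero.
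\end{proof}

Arrange the $n$ punctures along a line. For $j\geq1$, a \emph{block} of size $5^j$ is a subset of $\{1,\dots,n\}$ of the form $\{i5^j+1,\dots,(i+1)5^j\}$. There are $\lambda(n)$ blocks in total. Each block $B$ is the union of five consecutive \emph{parts} of equal size, which are blocks or single punctures.

Enclose the blocks and the single punctures in round disks that are nested or disjoint. Let $Y_B$ be the disk around $B$ with the disks around its five parts removed. The surfaces $Y_B$ have disjoint interiors. A \emph{cable} of $\beta\in PB_5$ on $B$ is a braid supported on $Y_B$ that becomes $\beta$ when each of the five inner disks is collapsed to a puncture.

\begin{lemma}\label{lem:cable}
Each $\beta\in\Bur_5$ has a cable $\beta_B$ on $B$ that lies in $\Bur_n$.
\end{lemma}

\begin{proof}
Let $z_i\in F_n$ be the product of the generators in the $i$th part of $B$, and let $E=\langle z_1,\dots,z_5\rangle\cong F_5$. A cable of $\beta$ fixes the generators outside $B$ and conjugates those in the $i$th part by an element $u_i\in E$. Its action on $E$ is the usual action of $\beta$ on $F_5$. Twisting about the $i$th inner boundary multiplies $u_i$ by $z_i^{\pm1}$. So we can choose the cable so that each $u_i$ has exponent sum zero in $z_1,\dots,z_5$.

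The parts have equal size, so the subgroup $K_E<E$ of words with exponent sum zero is $E\cap K$. Since $\beta\in\Bur_5$, we have $[u_i,z_i]\in[K_E,K_E]$. This says that $1-t$ annihilates the class of $u_i$ in the free $\Z[t^{\pm1}]$-module $H_1(K_E)$. Hence $u_i\in[K_E,K_E]<[K,K]$, and the cable acts trivially on $F_n/[K,K]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bur}]
For a block $B$, let $\theta_B$ be the map \eqref{eq:theta} that retains the first strand of each of the first three parts of $B$. For $\beta\in\Bur_5$ we have $\theta_B(\beta_B)=\theta(\beta)$.

We claim that $\theta_B(\beta_{B'})=0$ for $B'\neq B$. If $B'$ is disjoint from $B$ or contained in $B$, then it contains at most one retained strand, so $\beta_{B'}$ becomes trivial in $PB_3$. If $B\subset B'$, then all three retained strands lie in one part of $B'$. In this case $\beta_{B'}$ becomes a braid supported on an annulus around all three punctures, which is central in $PB_3$.

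By Proposition~\ref{prop:theta}, we can choose $\beta^{(1)},\beta^{(2)},\ldots\in\Bur_5$ with independent images under $\theta$. Their cables $\beta^{(m)}_B$ then have independent images under
\[(\theta_B)_B\colon\Bur_n\to\bigoplus_BF'/F''.\]
Cables on different blocks commute, so Lemma~\ref{lem:cycles} applies with $r=\lambda(n)$.
\end{proof}

\begin{remark}\label{rem:cdbur}
For $n\geq5$, the kernel of the reduced Burau representation at $t=-1$ has cohomological dimension $\lfloor n/2\rfloor$ by \cite{BCM}. The square of the full twist is central and acts by $t^{2n}$. Hence this kernel contains $\Bur_n\times\Z$, which gives the second upper bound in \eqref{eq:cd}. In particular $\Bur_5$ is free, by the Stallings--Swan theorem.
\end{remark}

\appendix
\section{Appendix}

We show that $\theta(\Bur_5)\neq0$. Put
\begin{gather*}
\psi_1=\sigma_3^{-1}\sigma_2\sigma_1^2\sigma_2\sigma_4^3\sigma_3\sigma_2,\qquad
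\psi_2=\sigma_4^{-1}\sigma_3\sigma_2\sigma_1^{-2}\sigma_2\sigma_1^2\sigma_2^2\sigma_1\sigma_4^5,\\
A=\sigma_4\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3\sigma_4,\qquad
u=\psi_1^{-1}\sigma_4\psi_1,\qquad v=\psi_2^{-1}A\psi_2.
\end{gather*}
Bigelow \cite[\S3]{Big} proved that $\beta=u^{-1}v^{-1}uv$ lies in $\Bur_5$. Thus $\beta=(v')^{-1}v$, where $v'=(\psi_2u)^{-1}A(\psi_2u)$.

Draw braid words from left to right. Following three strands through $\psi_1$ and $\psi_2$ gives the following table.
\[\begin{array}{c|c|c|l}
\text{word}&\text{left positions}&\text{right positions}&\text{three-strand braid}\\\hline
\psi_1&1,2,5&1,2,3&\sigma_2\\
\psi_1&1,2,4&1,3,4&\sigma_2\sigma_1^2\sigma_2\\
\psi_2&1,2,5&1,2,3&\sigma_2\sigma_1^{-2}\sigma_2\sigma_1^2\sigma_2^2\sigma_1\\
\psi_2&2,4,5&1,3,4&\sigma_2^{-1}\sigma_1^4
\end{array}\]
By the first two rows, the strands of $u$ that end at $1,2,3$ begin at $1,3,4$ and form $\sigma_2^{-1}\sigma_1^{-2}$. So the strands of $\psi_2$ and of $\psi_2u$ that end at $1,2,3$ form, respectively,
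\[w=\sigma_2\sigma_1^{-2}\sigma_2\sigma_1^2\sigma_2^2\sigma_1
\qquad\text{and}\qquad
w'=\sigma_2^{-1}\sigma_1^4\sigma_2^{-1}\sigma_1^{-2}.\]
In both cases one of the three strands begins at position $5$. On any such triple, $A$ restricts to $\sigma_2\sigma_1^2\sigma_2$, which equals $x^{-1}$ modulo the center. Hence $v$ and $v'$ map to $w^{-1}x^{-1}w$ and $(w')^{-1}x^{-1}w'$ in $F$.

Identify $B_3$ modulo its center with $\PSL_2(\Z)$ by
\[\sigma_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.\]
A conjugate $cxc^{-1}$ depends only on the vector $\pm ce_1$, where $e_1=(1,0)^T$. Multiplying out gives
\[w^{-1}e_1=(1,-6)^T=y^3e_1,\qquad(w')^{-1}e_1=(-7,-6)^T=(xy)^3e_1.\]
So the image of $\beta$ in $F$ is
\[(xy)^3\,x\,(xy)^{-3}\cdot y^3x^{-1}y^{-3}.\]
Its Fox derivative with respect to $y$, evaluated in $\Z[x^{\pm1},y^{\pm1}]$, is
\[(1-x)\big(x+x^2y+x^3y^2-1-y-y^2\big)\neq0.\]
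This derivative vanishes on $F''$, so $\theta(\beta)\neq0$.

\end{document}
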